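# A doubling argument for the holomorphic Peter-Weyl theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K$ be a compact Lie group with a bi-invariant metric. We give a short elementary proof of the holomorphic Peter-Weyl theorem for the half-form Hilbert space $\mathcal HL^2(K^{\mathbb C},\mathrm e^{-\kappa/t}\eta\varepsilon)$, with the exact constants. The unitarity of the rescaled Blattner-Kostant-Sternberg pairing map follows. The constants come from the identity $\sin 2x=2\sin x\cos x$, which forces the square root of the Jacobian of the exponential map to be an eigenfunction of the flat Laplacian. No character formula, Weyl integration formula or heat kernel is used.

## Introduction

Let $K$ be a compact Lie group, $\mathfrak k$ its Lie algebra and $K^{\mathbb C}$ its complexification. The Peter-Weyl theorem identifies $L^2(K)$ with a completed sum of matrix algebras. Huebschmann [7, Theorem 1.14] proved a counterpart for the Hilbert space of holomorphic functions on $K^{\mathbb C}$ that arises in half-form quantization: (i) *the representative functions belong to this space and are dense in it*, and (ii) *the Fourier coefficients identify its convolution algebra with a completed sum of matrix algebras, carrying explicit weights*. We restate this as Theorem 1.6 and prove it in Sections 2–4. In Section 5 we deduce the unitarity of the rescaled Blattner-Kostant-Sternberg (BKS) pairing map.

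The difficulty lies in one Gaussian integral over $\mathfrak k$ for each irreducible representation. Let $j$ be the square root of the Jacobian of the exponential map and $\Delta$ the flat Laplacian of $\mathfrak k$. The integral follows from Green's identity once the function $q=\Delta j/j$ is known to equal the constant $-|\rho|^2$. Our observation is that $j(2Y)/j(Y)$ is a normalized character on which the Casimir operator acts by a scalar. This gives
$$4q(2Y)=q(Y)-3|\rho|^2,$$
and the only solution continuous at the origin is $q=-|\rho|^2$.

Several proofs are in the literature. Hall [3], [4] obtains the unitarity results from heat kernels on $K$ and $K^{\mathbb C}$. Hilgert and Zhang [6] approach Hall's transform through its reproducing kernel. Huebschmann evaluates the integral by Kirillov's character formula and the Weyl integration formula, and proves density by Kähler reduction. The shortest evaluation known to us is that of Lempert and Szőke [11, §11.3]. It combines Weyl's integration, character and denominator formulas with the harmonicity of the product of the positive roots. The present proof needs none of these tools, and the Weyl group does not appear. Apart from the ordinary Peter-Weyl theorem, it uses only the elementary Lie theory recalled in Section 1.

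Most of the individual steps are classical, and we prove each of them. The use of Parseval's formula in Section 4 goes back to Lassalle [10] and Hall [3]; see also Faraut [2]. Lemma 2.3 is a case of [5, Theorem II.3.15]. Lemma 2.4 is due to Kostant [9]; compare Parthasarathy [13]. Proposition 2.2 is the Casimir case of Duflo's theorem, of which Alekseev and Meinrenken [1] gave a different proof using Clifford algebras. Hall and Mitchell [12] combine the analogous differential equation with Euclidean radial averaging on noncompact symmetric spaces. What we have not found elsewhere is the doubling argument, and with it a proof of the theorem that is independent of both character formulas and heat kernels.

## 1. The half-form Hilbert space and its decomposition

Fix an $\mathrm{Ad}(K)$-invariant inner product on $\mathfrak k$ and an orthonormal basis $X_1,\dots,X_n$. Let $dY$ be the corresponding Lebesgue measure and $dx$ the Haar measure of $K$ of total mass one. The map $(x,Y)\mapsto x\exp(iY)$ is a diffeomorphism $K\times\mathfrak k\to K^{\mathbb C}$, and a holomorphic function on $K^{\mathbb C}$ is determined by its restriction to $K$. Put
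$$\eta(Y)=\det\Big(\frac{\sin \operatorname{ad}Y}{\operatorname{ad}Y}\Big)^{1/2}.$$
Since $\operatorname{ad}Y$ is skew-symmetric, $\eta$ is positive and real analytic on $\mathfrak k$.

For $t>0$, let $\mathcal H_t$ be the space of holomorphic functions $\Phi$ on $K^{\mathbb C}$ for which
$$\|\Phi\|_t^2=\int_{\mathfrak k}\int_K|\Phi(x\exp iY)|^2\,\mathrm e^{-|Y|^2/t}\,\eta(Y)\,dx\,dY \tag{1.1}$$
is finite. This is the space $\mathcal HL^2(K^{\mathbb C},\mathrm e^{-\kappa/t}\eta\varepsilon)$ of [7], with the same normalization. It is complete, because the density is continuous and positive, so that norm convergence implies locally uniform convergence.

Choose a maximal abelian subalgebra $\mathfrak t\subseteq\mathfrak k$; every element of $\mathfrak k$ is conjugate to an element of $\mathfrak t$. Choose positive roots $\alpha$ and let $\rho$ be half their sum. Roots and weights are real linear forms on $\mathfrak t$, so $H\in\mathfrak t$ acts by $i\mu(H)$ on a vector of weight $\mu$. We extend them by zero on $\mathfrak t^\perp$. If a vector of weight $\mu$ is killed by the positive root vectors, then $-\sum X_a^2$ acts on it by
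$$|\mu+\rho|^2-|\rho|^2. \tag{1.2}$$
Indeed, $\mathfrak t$ contributes $|\mu|^2$ and each positive root $\alpha$ contributes $\langle\mu,\alpha\rangle$; see [8, Proposition 5.28].

Let $T_\lambda\colon K\to\mathrm U(V_\lambda)$ run through the irreducible representations, with highest weight $\lambda$ and dimension $d_\lambda$. Their holomorphic extensions are the irreducible rational representations of $K^{\mathbb C}$. The group $K$ need not be connected. In that case $\lambda$ labels the representation, and in $\lambda+\rho$ it stands for any one of its highest weights. In all cases Schur's lemma shows that $-\sum X_a^2$ acts on $V_\lambda$ by the scalar (1.2) with $\mu=\lambda$.

Write $V_\lambda^*\odot V_\lambda$ for the span of the matrix entries of $T_\lambda$. The sum of these spaces is the space $\mathbb C[K^{\mathbb C}]$ of representative functions. For holomorphic $\Phi$ and $\Psi$, set
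$$\widehat\Phi_\lambda=\int_K\Phi(x)T_\lambda(x^{-1})\,dx,\qquad(\Phi*\Psi)(g)=\int_K\Phi(x)\Psi(x^{-1}g)\,dx. \tag{1.3}$$
Let $\Phi^*$ be the holomorphic extension of $x\mapsto\overline{\Phi(x^{-1})}$, namely $\Phi^*(x\exp iY)=\overline{\Phi(\exp(iY)x^{-1})}$. Finally, let
$$C_{t,\lambda}=(\pi t)^{n/2}\,\mathrm e^{t|\lambda+\rho|^2}, \tag{1.4}$$
and let $\widehat\oplus\operatorname{End}(V_\lambda)$ be the Hilbert space of families $A=(A_\lambda)$ with
$$\|A\|_t^2=\sum_\lambda d_\lambda C_{t,\lambda}\operatorname{tr}(A_\lambda^*A_\lambda)<\infty. \tag{1.5}$$

**Theorem 1.6** [Holomorphic Peter-Weyl theorem].

(i) *The space $\mathbb C[K^{\mathbb C}]$ is a dense subspace of $\mathcal H_t$, and*
$$\mathcal H_t=\widehat\oplus_\lambda\, V_\lambda^*\odot V_\lambda$$
*is the decomposition of the unitary $(K\times K)$-representation $\mathcal H_t$ into isotypical summands.*

(ii) *The space $\mathcal H_t$ is closed under convolution, and $\Phi\mapsto(\widehat\Phi_\lambda)$ is a unitary isomorphism of Hilbert algebras*
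$$\mathcal H_t\longrightarrow\widehat\oplus_\lambda\operatorname{End}(V_\lambda).$$

**Remark 1.7.** Two conventions need comment. First, the Fourier coefficients (1.3), which are those of [7], reverse the order of products. Thus in (ii) the algebra $\operatorname{End}(V_\lambda)$ is identified with $\operatorname{End}(V_\lambda^*)$ by transposition. Second, the weight in (1.5) is printed as $d_\lambda/C_{t,\lambda}$ in [7, (1.13)]. The function $\Phi=1$ shows that it must be $d_\lambda C_{t,\lambda}$, as in the Plancherel formula [7, (5.4.1)].

## 2. The doubling argument

In this section all identities hold near the origin of $\mathfrak k$. Let $\Delta$ be the flat Laplacian, and put
$$j(Y)=\det\Big(\frac{\sinh(\operatorname{ad}Y/2)}{\operatorname{ad}Y/2}\Big)^{1/2},\qquad q=\frac{\Delta j}{j}. \tag{2.1}$$
For a finite dimensional representation $\tau$ of $\mathfrak k$, write $\chi_\tau(Y)=\operatorname{tr}\mathrm e^{\tau(Y)}$. We write $\chi_\lambda$ when $\tau$ is the derivative of $T_\lambda$.

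**Proposition 2.2.** $\Delta(j\chi_\lambda)=-|\lambda+\rho|^2\,j\chi_\lambda$.

The proof rests on two lemmas. The first gives the equation up to the unknown function $q$.

**Lemma 2.3.** *If $\sum\tau(X_a)^2=-c\,\mathrm{Id}$, then $\Delta(j\chi_\tau)=(q-c)\,j\chi_\tau$.*

*Proof.* Integrate $\tau$ to the simply connected group with Lie algebra $\mathfrak k$. The Laplace-Beltrami operator of its bi-invariant metric is $L=\sum X_a^2$, so the character $\chi=\chi_\tau$ satisfies $L\chi=-c\chi$. In exponential coordinates the metric at $Y$ is $D^\top D$, where $D=(1-\mathrm e^{-\operatorname{ad}Y})/\operatorname{ad}Y$ is the left-trivialized differential of $\exp$. Since $\det D=j^2$,
$$L\chi=j^{-2}\operatorname{div}\big(j^2(D^\top D)^{-1}\nabla\chi\big).$$
Invariance of $\chi$ gives $\langle\nabla\chi(Y),[X,Y]\rangle=0$ for all $X$, that is, $[Y,\nabla\chi(Y)]=0$. As $D^\top D$ is a power series in $\operatorname{ad}Y$ with constant term $1$, it fixes $\nabla\chi(Y)$. Therefore
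$$-c\chi=j^{-2}\operatorname{div}(j^2\nabla\chi)=j^{-1}\Delta(j\chi)-q\chi.\qquad\square$$

The second lemma supplies a representation that will determine $q$.

**Lemma 2.4.** *There is a representation $\sigma$ of $\mathfrak k$, of dimension $2^n$, with*
$$\sum\sigma(X_a)^2=-3|\rho|^2\,\mathrm{Id},\qquad j(Y)\chi_\sigma(Y)=2^nj(2Y).$$

*Proof.* Choose the basis $(X_a)$ to consist of a basis of $\mathfrak t$ and, for each $\alpha>0$, a pair $x_\alpha,y_\alpha$ with $[H,x_\alpha]=\alpha(H)y_\alpha$ and $[H,y_\alpha]=-\alpha(H)x_\alpha$ for $H\in\mathfrak t$. Let $\mathrm{Cl}$ be the complex Clifford algebra of $\mathfrak k$. Write $e_a$ for the image of $X_a$, so that $e_ae_b+e_be_a=2\delta_{ab}$. Composing $\operatorname{ad}$ with the standard embedding $\mathfrak{so}(\mathfrak k)\to\mathrm{Cl}$ gives the Lie algebra homomorphism
$$\sigma(Y)=-\tfrac14\sum_{a,b}\langle Y,[X_a,X_b]\rangle\,e_ae_b,$$
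which we let act on $\mathrm{Cl}$ by left multiplication. We have
$$16\sum_a\sigma(X_a)^2=\sum_{a,b,c,d}\langle[X_a,X_b],[X_c,X_d]\rangle\,e_ae_be_ce_d.$$
Terms with four distinct indices cancel by the Jacobi identity, since $e_ae_be_c$ is then invariant under cyclic permutations. Terms in which $\{a,b\}$ and $\{c,d\}$ share exactly one index cancel in pairs, since $e_ae_b$ and $e_ce_d$ then anticommute. The remaining terms are scalars. Hence $\sum\sigma(X_a)^2$ is a scalar.

For $H\in\mathfrak t$ we have $\sigma(H)=\frac12\sum_{\alpha>0}\alpha(H)\,y_\alpha x_\alpha$. The elements $y_\alpha x_\alpha$ commute and have square $-1$, and nonempty products of distinct ones have trace zero. So
$$\chi_\sigma(H)=2^n\prod_{\alpha>0}\cos\frac{\alpha(H)}2 .$$
The weights are therefore the forms $\frac12\sum\pm\alpha$. The highest is $\rho$, and (1.2) shows that the scalar is $-3|\rho|^2$. Finally,
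$$j(H)=\prod_{\alpha>0}\frac{\sin(\alpha(H)/2)}{\alpha(H)/2},$$
so $\sin2x=2\sin x\cos x$ gives $j(H)\chi_\sigma(H)=2^nj(2H)$. Both sides are invariant under conjugation, so the identity extends from $\mathfrak t$ to $\mathfrak k$. $\square$

*Proof of Proposition 2.2.* By the chain rule, the Laplacian of $Y\mapsto j(2Y)$ is $4q(2Y)j(2Y)$. By the two lemmas, it is also $(q(Y)-3|\rho|^2)\,j(2Y)$. Thus the continuous function $u=q+|\rho|^2$ satisfies $4u(2Y)=u(Y)$. Iterating,
$$u(Y)=4^{-m}u(2^{-m}Y)\longrightarrow0\qquad(m\to\infty).$$
Hence $q=-|\rho|^2$. Now apply Lemma 2.3 to $V_\lambda$, with $c=|\lambda+\rho|^2-|\rho|^2$. $\square$

## 3. The integrals over the Lie algebra

We now show that, against a radial weight, $\eta(Y)T_\lambda(\exp2iY)$ integrates like a single exponential.

**Lemma 3.1.** *Let $w\ge0$ be a measurable function on $\mathfrak k$ depending only on $|Y|$. Then*
$$\int_{\mathfrak k}T_\lambda(\exp 2iY)\,\eta(Y)\,w(Y)\,dY=\Big(\int_{\mathfrak k}\mathrm e^{2(\lambda+\rho)(Y)}w(Y)\,dY\Big)\,\mathrm{Id}$$
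*whenever the scalar on the right is finite. For $w=\mathrm e^{-|Y|^2/t}$ this scalar is $C_{t,\lambda}$.*

*Proof.* The function $F(Y)=\eta(Y)\operatorname{tr}T_\lambda(\exp2iY)$ is real analytic on $\mathfrak k$. Near $0$ it is obtained by substituting $2iY$ into the power series of $j\chi_\lambda$. By Proposition 2.2 and analyticity,
$$\Delta F=4|\lambda+\rho|^2F\quad\text{on all of }\mathfrak k.$$
Let $E$ be the average of $\mathrm e^{2(\lambda+\rho)(Y)}$ over the orthogonal group of $\mathfrak k$. It is a positive radial solution of the same equation, with $E(0)=1$.

By Green's identity, $E\,\partial_rF-F\,\partial_rE$ has integral zero over each sphere $|Y|=r$. This says that the spherical mean of $F$, divided by $E$, has zero derivative in $r$. The quotient is therefore $F(0)=d_\lambda$. Integrating over $r$ gives
$$\int_{\mathfrak k}Fw\,dY=d_\lambda\int_{\mathfrak k}\mathrm e^{2(\lambda+\rho)(Y)}w\,dY .$$

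The operator $T_\lambda(\exp2iY)$ is positive definite, so its norm is at most its trace. Hence the operator integral converges absolutely. It commutes with $T_\lambda(K)$ because $\eta w$ is $\mathrm{Ad}(K)$-invariant. By Schur's lemma it is a scalar, and we have just computed its trace. The last assertion follows by completing the square. $\square$

## 4. The Plancherel identity and the proof of the theorem

Square integrability, orthogonality and density will all follow from one identity.

**Proposition 4.1.** *For every holomorphic function $\Phi$ on $K^{\mathbb C}$,*
$$\|\Phi\|_t^2=\sum_\lambda d_\lambda C_{t,\lambda}\operatorname{tr}\big(\widehat\Phi_\lambda^{\,*}\,\widehat\Phi_\lambda\big)\in[0,\infty].$$

*Proof.* For every $g\in K^{\mathbb C}$,
$$\int_K\Phi(xg)T_\lambda(x^{-1})\,dx=T_\lambda(g)\widehat\Phi_\lambda. \tag{4.2}$$
Indeed, this is a change of variable when $g\in K$, and both sides are holomorphic in $g$. Take $g=\exp iY$, for which $T_\lambda(g)$ is self-adjoint. Parseval's formula on $K$ gives
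$$\int_K|\Phi(x\exp iY)|^2dx=\sum_\lambda d_\lambda\operatorname{tr}\big(\widehat\Phi_\lambda^{\,*}\,T_\lambda(\exp2iY)\,\widehat\Phi_\lambda\big).$$
All terms are non-negative, so we may integrate termwise against $\mathrm e^{-|Y|^2/t}\eta(Y)\,dY$. Lemma 3.1 then gives the claim. $\square$

*Proof of Theorem 1.6.* By Proposition 4.1, the map $\Phi\mapsto(\widehat\Phi_\lambda)$ is an isometry from $\mathcal H_t$ into $\widehat\oplus\operatorname{End}(V_\lambda)$. Its range is closed since $\mathcal H_t$ is complete.

The elements of $V_\lambda^*\odot V_\lambda$ are the functions $g\mapsto d_\lambda\operatorname{tr}(AT_\lambda(g))$ with $A\in\operatorname{End}(V_\lambda)$. By Schur orthogonality, such a function has coefficient $A$ at $\lambda$ and all other coefficients zero. It lies in $\mathcal H_t$ by Proposition 4.1. Thus the isometry is onto, and it carries $V_\lambda^*\odot V_\lambda$ onto $\operatorname{End}(V_\lambda)$. This proves density and the orthogonal decomposition.

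For $x,y\in K$, the translate $g\mapsto\Phi(x^{-1}gy)$ has coefficients $T_\lambda(y)\widehat\Phi_\lambda T_\lambda(x)^{-1}$. Under this unitary action of $K\times K$, the spaces $\operatorname{End}(V_\lambda)$ are irreducible and pairwise inequivalent. This proves (i).

A change of variables on $K$ gives
$$\widehat{(\Phi*\Psi)}_\lambda=\widehat\Psi_\lambda\widehat\Phi_\lambda,\qquad\widehat{(\Phi^*)}_\lambda=(\widehat\Phi_\lambda)^*.$$
The Hilbert-Schmidt norm is submultiplicative, and $d_\lambda C_{t,\lambda}\ge(\pi t)^{n/2}$. Hence Proposition 4.1 yields
$$\|\Phi*\Psi\|_t\le(\pi t)^{-n/4}\|\Phi\|_t\|\Psi\|_t,\qquad\|\Phi^*\|_t=\|\Phi\|_t .$$
So $\mathcal H_t$ is closed under convolution and involution, and our unitary map carries these operations to those of the Hilbert algebra $\widehat\oplus\operatorname{End}(V_\lambda)$. This proves (ii). $\square$

In particular, the Fourier series $\sum d_\lambda\operatorname{tr}(\widehat\Phi_\lambda T_\lambda(g))$ of any $\Phi\in\mathcal H_t$ converges to $\Phi$ in norm, and hence locally uniformly. Together with Proposition 4.1 and the surjectivity just proved, this is the holomorphic Plancherel theorem [7, Corollary 5.4].

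## 5. The comparison with $L^2(K)$ and the BKS pairing

Comparing Theorem 1.6 with the ordinary Peter-Weyl theorem gives a $(K\times K)$-equivariant unitary operator
$$U_t\colon\mathcal H_t\to L^2(K),\qquad\widehat{(U_t\Phi)}_\lambda=C_{t,\lambda}^{1/2}\,\widehat\Phi_\lambda .$$
This is [7, Theorem 5.3]. The BKS pairing of $\Phi\in\mathcal H_t$ with $f\in L^2(K)$ is, by [4] and [7, (6.1.1)], the integral
$$\int_{\mathfrak k}\int_K\overline{\Phi(x\exp iY)}\,f(x)\,\mathrm e^{-|Y|^2/2t}\,\eta(Y/2)\,dx\,dY. \tag{5.1}$$
We recover the unitarity theorem of [4] in the form given in [7, Theorem 6.5].

**Corollary 5.2.** *For all $\Phi\in\mathcal H_t$ and $f\in L^2(K)$, the integral (5.1), taken over $|Y|\le R$, tends to $(4\pi t)^{n/4}\langle U_t\Phi,f\rangle_{L^2(K)}$ as $R\to\infty$. Thus $(4\pi t)^{-n/4}$ times the BKS pairing map is the unitary operator $U_t$.*

*Proof.* The truncated integral is $\langle\Theta_R\Phi,f\rangle_{L^2(K)}$, where
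$$\Theta_R\Phi(x)=\int_{|Y|\le R}\Phi(x\exp iY)\,\mathrm e^{-|Y|^2/2t}\,\eta(Y/2)\,dY .$$
By (4.2) and Lemma 3.1, with $Y$ replaced by $Y/2$, the Fourier coefficients of $\Theta_R\Phi$ are $D_\lambda(R)\widehat\Phi_\lambda$, where
$$D_\lambda(R)=\int_{|Y|\le R}\mathrm e^{(\lambda+\rho)(Y)-|Y|^2/2t}\,dY .$$
As $R\to\infty$, this number increases to
$$(2\pi t)^{n/2}\mathrm e^{t|\lambda+\rho|^2/2}=(4\pi t)^{n/4}C_{t,\lambda}^{1/2}.$$
Dominated convergence in Parseval's formula gives $\Theta_R\Phi\to(4\pi t)^{n/4}U_t\Phi$ in $L^2(K)$. $\square$
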